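\documentclass[leqno,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{Strict neighbourhoods and the cohomology of dagger spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\abs}{\par\medskip\noindent\refstepcounter{satz}{\bf\thesatz}\ \ }
\newenvironment{bew}{\par\noindent{\sc Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\spm}{\mathrm{Sp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Grosse-Kl\"onne's theorem that the cohomology of a
tube, viewed as a dagger space, is Berthelot's cohomology with coefficients in
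$j^{\dagger}$. The two constructions are shown to have the same global sections
on every abelian sheaf, and this is applied to one injective resolution. The
comparison of partially proper dagger spaces with rigid spaces is obtained on
the way.
\end{abstract}

\begin{center} {\bf Introduction} \end{center}

There are two ways of imposing overconvergence on the tube $\tube{Y}$ of a
variety $Y$ in characteristic $p$. Berthelot (\cite{ber}) passes to the tube
$\tube{\bar Y}$ of a compactification and applies a functor $j^{\dagger}$ which
retains only the germs along $\tube{Y}$. Grosse-Kl\"onne (\cite{gk}) stays on
$\tube{Y}$ and changes its structure sheaf, making it a dagger space. The
theorem to which \cite{gk} leads up, Theorem 5.1 there, says that both give the
same cohomology. The sheaves differ, even if $Y=\bar Y$: on the dagger space a
section over an affinoid must extend beyond it in all directions, while
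$j^{\dagger}$ asks for an extension only across the boundary of $\tube{Y}$. But
the difference disappears as soon as the affinoid is shrunk a little, and for a
reason which has nothing to do with functions. So it is invisible to the global
sections of an injective resolution, and the theorem follows.

In section 1 we collect what is needed about strict neighbourhoods, and attach
to any abelian sheaf $\cG$ a sheaf $\cG^{\dagger}$ of overconvergent sections.
In section 2 we check that coherent modules on partially proper dagger spaces
are of this form. Section 3 contains the argument just sketched, and in section
4 we apply it to tubes. We obtain \cite{gk}, 5.1, in full, and as by-products
the comparison results \cite{gk}, 2.26, 2.27, 3.2. The direct image and duality
theorems of that paper are not discussed.

The proof in \cite{gk}, the only written one we know, rests on dagger versions
of the theorems of Tate and Kiehl (2.6, 2.16, 3.1 there). It uses two \v{C}ech
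resolutions to reduce to an affine $Y$ with suitable coordinates, and then
treats the degrees $0$, $1$ and $\ge2$ separately, degree $1$ by a computation
with cocycles. Here there is no reduction to affine $Y$, no distinction of
degrees, and no use of Theorems A and B for dagger spaces; coherent modules and
de Rham complexes are handled at once. From \cite{gk} we take only the
constructions needed to state the theorem, recalled in \ref{defs}. The other
inputs are the classical facts in \ref{facts} and, as in \cite{gk},
L\"utkebohmert's theorem on properness.

Several of the ideas are older. The sheaf $\cG^{\dagger}$ comes from the theory
of overconvergent sheaves of van der Put and de Jong (\cite{vdp},
\cite{djvdp}). The description of dagger sections by strict neighbourhoods
appears in \cite{gk}, 2.23, and the shift of indices in \ref{sections} is the
one applied to cocycles in \cite{gk}, 5.1. Lemma \ref{flabby} adapts Kempf's
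quasi-flabby sheaves (\cite{kem}), and \ref{inner} is a rigid form of a fact
about relative interiors in \cite{berk}, 2.5. Interpretations of $j^{\dagger}$
and of dagger structures by means of Berkovich or adic spaces are given in
\cite{ls}, \cite{al}, \cite{vez}; we shall need neither kind of space.

\section{Strict neighbourhoods}

Let $k$ be complete for a non-trivial non-archimedean valuation. The letters
$\rho,\sigma$ denote elements $>1$ of $|k^*|\otimes\mathbb{Q}$, and in limits
they tend to $1$. Rigid spaces are separated and sheaves are abelian. \emph{Open}
means admissible open, and \emph{compact} means a finite union of open
affinoids. Compact sets are stable under finite unions and intersections. A
sheaf is the same as a presheaf on compact sets which vanishes on $\emptyset$
and satisfies the gluing axiom for unions of two of them.

\abs\label{facts}We use the following theorems (\cite{bgr}, 6.2.1, 7.3.5, 8.2.1,
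9.4.3; \cite{kie}).\\
(A) (Maximum principle) The absolute value of a function on a non-empty affinoid
attains its supremum.\\
(B) (Gerritzen--Grauert) If $S$ is an affinoid subdomain of an affinoid $E$,
then $E$ is a finite union of rational subdomains $E^a$ such that $S\cap E^a$ is
a Weierstrass domain in $E^a$. In particular every compact subset of $E$ is a
finite union of rational subdomains.\\
(C) (Tate, Kiehl) A coherent sheaf on a rigid affinoid is associated with a
finite module and has no higher cohomology.

\abs Let $S$ be a subset and $V$ an open subset of a rigid space $P$. We write
$S\Subset V$ (in $P$), and call $V$ a \emph{strict neighbourhood} of $S$, if
every compact $K\subset P$ is a union $K_1\cup K_2$ of compact sets with
$K_1\subset V$ and $K_2\cap S=\emptyset$. If $P-S$ is open, this is Berthelot's
condition that the covering $\{V,P-S\}$ be admissible. The relation persists if
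$S$ is made smaller or $V$ larger, and on intersecting with an open subspace. If
$S\Subset V$ and $S'\Subset V'$, then
\begin{equation}\label{lattice}
S\cap S'\Subset V\cap V',\qquad\text{and, for compact $V,V'$,}\qquad
S\cup S'\Subset V\cup V'.
\end{equation}
Indeed, write $K$ as $(K_1\cap K_1')\cup(K_2\cup K_2')$, resp.\ as
$(K_1\cup K_1')\cup(K_2\cap K_2')$.

A rational subdomain $U$ of an affinoid $Z$ will always be given by functions
$f_0,\ldots,f_m$ without common zero, and we put
$$U=\{|f_i|\le|f_0|\text{ for all }i\},\qquad
U_{\rho}=\{|f_i|\le\rho|f_0|\text{ for all }i\}.$$
The $U_{\rho}$ are again rational subdomains of $Z$.

\begin{lem}\label{max} Let $U,U'$ be rational subdomains of an affinoid $Z$.\\
(i) $Z-U$ is open, and $U\Subset U_{\rho}$ in $Z$. If the image of a morphism of
affinoids $E\to Z$ misses $U$, it misses some $U_{\rho}$.\\
(ii) Every strict neighbourhood of $U\cap U'$ in $Z$ contains some
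$U_{\rho}\cap U'_{\rho}$.
\end{lem}

\begin{bew} (i) For $i\ge1$ let $Z^i=\{|f_i|\ge|f_j|\text{ for all }j\}$; here
$f_i$ is a unit. The compact set
$C_{\rho}=\bigcup_{i\ge1}\{x\in Z^i:\ |f_0/f_i|(x)\le\rho^{-1}\}$ satisfies
$Z=U_{\rho}\cup C_{\rho}$ and misses $U_{\sigma}$ for $\sigma<\rho$. So
$U\Subset U_{\rho}$. If $E$ maps to $Z-U$, it is covered by the preimages of the
$Z^i$, and on these $|f_0/f_i|<1$. By (A), $E$ maps to some $C_{\rho}$. This
proves the last claim, and also that $Z-U=\bigcup C_{\rho}$ is open.\\
(ii) The products $f_if'_j$ define $U\cap U'$, and
$U_{\rho}\cap U'_{\rho}\subset(U\cap U')_{\rho^2}$. If $U\cap U'\Subset V$, write
$Z=K_1\cup K_2$ accordingly. By (i), $K_2$ misses some $(U\cap U')_{\rho^2}$,
which therefore lies in $V$.
\end{bew}

By (i) and (B), the complement of a compact subset of a rigid space is open.
Applying (i) to supports, we also get:\\
(D) A coherent sheaf on $U_{\rho}$ which vanishes on $U$ vanishes on some
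$U_{\sigma}$.

\abs A \emph{chart} of $P$ is an open affinoid $Z$ with a closed immersion
$t=(t_1,\ldots,t_n)$ into a closed unit polydisc. A \emph{small domain} is a
rational subdomain of a chart on which all $|t_i|<1$. The space $P$ is
\emph{partially proper} if the small domains form an admissible covering. By (A)
and (B) this is the usual definition, and every compact subset of $P$ is then a
finite union of small domains. Hence a morphism of sheaves, or of complexes of
sheaves, is an isomorphism, resp.\ a quasi-isomorphism, if it is so on sections
over small domains.

\begin{lem}\label{inner} If $U$ is a small domain in the chart $Z$, then
$U\Subset Z$ in $P$.
\end{lem}

\begin{bew} It is enough to decompose an open affinoid $E\subset P$, and by (B)
we may assume that $S=E\cap Z$ is a Weierstrass domain in $E$. Then $\cO(E)$ has
dense image in $\cO(S)$. As $P$ is separated, the map
$\cO(E)\langle X_1,\ldots,X_n\rangle\to\cO(S)$, $X_i\mapsto t_i$, is onto. Choose
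$h_i\in\cO(E)$ with $|h_i-t_i|<1$ for the residue norm. The map $X_i\mapsto h_i$
differs from the previous one by an operator of norm $<1$, so it is onto as well.
Thus $S\to\{x\in E:\text{ all }|h_i(x)|\le1\}$ is both an open and a closed
immersion, and its complement $S'$ is affinoid. Now
$$E=S\cup S'\cup\bigcup\nolimits_i\{|h_i|\ge1\}.$$
We have $S\subset Z$, and the other sets miss $U$, since $U\cap E\subset S$ and
$|h_i|<1$ on $U\cap E$.
\end{bew}

For the rest of this section $P$ is partially proper. Given a compact
$U\subset P$, we write it as a finite union of small domains $U^a$ and put
$U_{\rho}=\bigcup U^a_{\rho}$.

\begin{pro}\label{cofinal} Let $U,U'\subset P$ be compact. Then
$U\Subset U_{\rho}$ in $P$, and every strict neighbourhood of $U\cap U'$ contains
some $U_{\rho}\cap U'_{\rho}$. In particular the $U_{\rho}$ are cofinal among the
strict neighbourhoods of $U$; and if $U\cap U'=\emptyset$, then
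$U_{\rho}\cap U'_{\rho}=\emptyset$ for some $\rho$.
\end{pro}

\begin{bew} By (\ref{lattice}) and distributivity we may assume $U,U'$ small, in
charts $Z,Z'$. For the first claim decompose $K=K_1\cup K_2$ by \ref{inner}, and
then $K_1\subset Z$ by \ref{max}(i). The second is \ref{max}(ii) in the affinoid
$Z\cap Z'$.
\end{bew}

\abs\label{dag}For a sheaf $\cG$ on $P$ and a compact $U$ put
$$\cG^{\dagger}(U)=\varinjlim_{U\Subset V}\cG(V)=\varinjlim_{\rho}\cG(U_{\rho}).$$
This is a sheaf: by \ref{cofinal}, its gluing axiom is the direct limit of the
exact sequences
$$0\to\cG(U_{\rho}\cup U'_{\rho})\to\cG(U_{\rho})\oplus\cG(U'_{\rho})\to
\cG(U_{\rho}\cap U'_{\rho}).$$
The functor $\cG\mapsto\cG^{\dagger}$ is additive, and restriction gives a map
$\cG^{\dagger}\to\cG$.

\section{Dagger spaces}

\abs\label{defs}We recall the objects of \cite{gk}. Let $T_n(\rho)$ be the algebra
of the closed polydisc of radius $\rho$. The ring $W_n=\bigcup_{\rho}T_n(\rho)$
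is noetherian (\cite{gue}). A dagger algebra $A=W_n/I$ is a dense subalgebra of
the affinoid algebra $A'=T_n/IT_n$. The affinoid dagger space $\spm(A)$ has the
$G$-topology of $\spm(A')$. By density, every rational subdomain $U$ can be given
by $f_0,\ldots,f_m\in A$, and the structure sheaf takes on $U$ the value
$W_{n+m}/(I,f_0Y_i-f_i)$. Gluing yields dagger spaces $Q$. Completion yields a
rigid space $Q'$ on the same $G$-topological space, with
$\cO_Q\subset\cO_{Q'}$. An $\cO_Q$-module $\cF$ is coherent if it is locally
associated with a finite $A$-module $M$, that is, given by
$U\mapsto M\otimes_A\cO_Q(U)$. Then $\cF'=\cF\otimes_{\cO_Q}\cO_{Q'}$ is locally
associated with $M\otimes_AA'$. Finally, $Q$ is partially proper if it is
separated and admissibly covered by the small domains of charts $\spm(W_n/I)$.
Then $Q'$ is partially proper too.

Suppose $I$ is generated by elements of $T_n(\rho_0)$, and let $Z_{\rho}$ be their
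zero set in the polydisc of radius $\rho\le\rho_0$; put $Z_1=\spm(A')$. For
$\rho$ near $1$ the $f_i$ are defined on $Z_{\rho}$, and by (D) they have no
common zero there. The algebra $T_{n+m}(\rho)/(I,f_0Y_i-f_i)$ is that of
$Z_{\rho}\cap\{|f_i|\le\rho|f_0|\}$, and by \ref{max} these sets are cofinal
among the strict neighbourhoods of $U$ in $Z_{\rho_0}$. Hence, compatibly with
the maps to $\cO_{Z_1}(U)$,
\begin{equation}\label{formula}
\cO_{\spm(A)}(U)=\varinjlim_{U\Subset V\text{ in }Z_{\rho_0}}\cO_{Z_{\rho_0}}(V).
\end{equation}

\begin{pro}\label{spaces} For a partially proper rigid space $P$ there is exactly
one partially proper dagger space $Q$ with $Q'=P$, namely
$Q=(P,\cO_P^{\dagger})$.
\end{pro}

\begin{bew} Let $Q$ be given, and let $U$ be small in a chart $\spm(W_n/I)$. By
(A) and \ref{max}(i), $Z_1$ is a strict neighbourhood of $U$ in $Z_{\rho_0}$, and
by \ref{inner} it is one in $P$. So (\ref{formula}) says that
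$\cO_P^{\dagger}\to\cO_P$ is an isomorphism onto $\cO_Q$.

For existence let $(Z,t)$ be a chart of $P$. Fix $c\in k$ with $0<|c|<1$ and put
$\rho_0=|c|^{-1}$. For $N\ge1$ the functions $t_i$ and $t_i^N/c$ embed $Z$ as a
closed subspace in the polydisc of radius $\rho_0$, because
$T_n=k\langle t_1^N,\ldots,t_n^N\rangle[t_1,\ldots,t_n]$. The preimage of the unit
polydisc is the small domain $Z^{(N)}=\{|t_i|^N\le|c|\}$. By (\ref{formula}) and
\ref{inner}, $(Z^{(N)},\cO_P^{\dagger})$ is an affinoid dagger space with
completion $Z^{(N)}$. By (A), every small domain of $Z$ is small in one of the
charts $Z^{(N)}$. Finally $Q$ is separated: for small $U,U'$ the map
$\cO_Q(U)\otimes_k^{\dagger}\cO_Q(U')\to\cO_Q(U\cap U')$ is the direct limit of
the surjections
$\cO_P(U_{\rho})\hat{\otimes}_k\cO_P(U'_{\rho})\to\cO_P(U_{\rho}\cap U'_{\rho})$.
\end{bew}

\begin{pro}\label{modules} With $P$ and $Q$ as in \ref{spaces}, let $\cF$ be a
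coherent $\cO_Q$-module. Then the natural maps
$\cF\leftarrow\cF^{\dagger}\to(\cF')^{\dagger}$ are isomorphisms.
\end{pro}

\begin{bew} Let $U$ be small. By \ref{max}(i) some $U_{\rho_0}$ is still small. By
(B) it is a finite union of rational subdomains $L^a$ on which $\cF$ is
associated with a module. Let $L$ be $L^a$ or $L^a\cap L^b$. By \ref{cofinal},
$$\varinjlim_{\rho}\cO_Q(L\cap U_{\rho})=
\varinjlim_{\rho,\sigma}\cO_P(L_{\sigma}\cap U_{\rho\sigma})=\cO_Q(L\cap U).$$
Tensoring with $\cF(L)$ gives $\varinjlim\cF(L\cap U_{\rho})=\cF(L\cap U)$.
Passing to the limit in the sheaf axiom for $U_{\rho}=\bigcup(L^a\cap U_{\rho})$,
we get $\cF^{\dagger}(U)=\cF(U)$. So the first map is an isomorphism.

If $\cG$ is a coherent $\cO_P$-module and $U$ is small in $Z$, then (C) gives
$\cG^{\dagger}(U)=\cG(Z)\otimes_{\cO_P(Z)}\cO_Q(U)$. Thus $\cG^{\dagger}$ is
coherent on $Q$, with $(\cG^{\dagger})'=\cG$. Taking $\cG=\cF'$, we see that the
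second map is a morphism $\phi$ of coherent $\cO_Q$-modules such that $\phi'$ is
an isomorphism. On a small $U$ where $\cF$ is associated with a module, $\phi$ is
a map of finitely presented modules over
$\cO_Q(U)=\varinjlim\cO_P(U_{\rho})$. It therefore comes from a map of finite
$\cO_P(U_{\rho})$-modules, for some $\rho$. The kernel and cokernel of that map
vanish on $U$, hence by (D) on some $U_{\sigma}$. So $\phi$ is an isomorphism.
\end{bew}

\abs The proof shows that $\cF\mapsto\cF'$ and $\cG\mapsto\cG^{\dagger}$ are
inverse equivalences between the categories of coherent modules. Moreover, under
a morphism of partially proper rigid spaces, strict neighbourhoods pull back to
strict neighbourhoods, because admissible coverings do. The morphism thus
respects the subsheaves $\cO^{\dagger}\subset\cO$, and comes from a unique
morphism of dagger spaces. With \ref{spaces}, this gives the equivalences of
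\cite{gk}, 2.26 and 2.27.

\section{Cohomology}

In this section $P$ is a partially proper rigid space, admissibly covered by
compact sets $P_1\subset P_2\subset\ldots$. By \ref{cofinal} we may pass to a
subsequence with $P_n\Subset P_{n+1}$. We fix a subset $X\subset P$ whose
intersection with every compact set is compact. Then $X$ and $P-X$ are open.

\abs\label{jdag}On a compact $K$, Berthelot's functor $j^{\dagger}$ is given by
$$j^{\dagger}\cG(K)=\varinjlim_{X\Subset W}\cG(W\cap K).$$
We note that
\begin{equation}\label{extend}
\text{if $X\cap K\Subset V$ in $P$, there is a $W$ with $X\Subset W$ and
$W\cap K\subset V$.}
\end{equation}
Indeed, write $K=K_1\cup K_2$ with $K_1\subset V$ and $K_2\cap X=\emptyset$, and
take $W=P-K_2$. For any compact $K'$, \ref{cofinal} shows that $W$ contains some
$(X\cap K')_{\rho}$. So $X\cap K'\Subset W$ for all $K'$, whence $X\Subset W$.

We recover the fact (\cite{ber}, 2.1) that $j^{\dagger}$ is exact. It is clearly
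left exact. By (\ref{extend}) with $V=\emptyset$, the sheaf $j^{\dagger}\cG$
vanishes on compact sets missing $X$. So a section of $j^{\dagger}\cG$ defined on
$W\cap K$ comes from $\cG$ on one piece of a decomposition $K=K_1\cup K_2$ and is
zero on the other. Thus $\cG\to j^{\dagger}\cG$ is an epimorphism, and
$j^{\dagger}$ preserves epimorphisms.

\begin{lem}\label{sections} For every sheaf $\cG$ on $P$ there is a natural
isomorphism $\Gamma(X,\cG^{\dagger})\cong\Gamma(P,j^{\dagger}\cG)$.
\end{lem}

\begin{bew} By (\ref{extend}), restriction of sections defines maps
$\alpha:\cG^{\dagger}(X\cap K)\to j^{\dagger}\cG(K)$ for all compact $K$. If
$X\Subset W$, then $X\cap P_n\Subset W\cap P_{n+1}$ by (\ref{lattice}). So
restriction also defines the map $\beta$ in
$$\cG^{\dagger}(X\cap P_{n+1})\stackrel{\alpha}{\longrightarrow}
j^{\dagger}\cG(P_{n+1})\stackrel{\beta}{\longrightarrow}
\cG^{\dagger}(X\cap P_n)\stackrel{\alpha}{\longrightarrow}j^{\dagger}\cG(P_n).$$
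The composites $\beta\alpha$ and $\alpha\beta$ are the restriction maps of the two
sheaves. Hence $\alpha$ becomes bijective in the inverse limit over $n$.
\end{bew}

Call a sheaf \emph{quasi-flabby} if its restriction maps between compact sets are
surjective. On an injective sheaf the restriction maps between all open sets are
surjective.

\begin{lem}\label{flabby} A quasi-flabby sheaf $\cH$ on $P$, or on $X$, has no
higher cohomology.
\end{lem}

\begin{bew} Embed $\cH$ in an injective sheaf $\cI$. Two lifts to $\cI$ of a
section of $\cI/\cH$, over compact sets $K$ and $K'$, differ on $K\cap K'$ by a
section of $\cH$. This extends to $K'$, so the second lift can be corrected to
agree with the first. By induction, sections of $\cI/\cH$ over compact sets lift
to $\cI$, and so $\cI/\cH$ is quasi-flabby. The same correction lifts a global
section compatibly over all $P_n$, resp.\ all $X\cap P_n$. Hence $H^1(\cH)=0$.
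Now use $H^{q+1}(\cH)=H^q(\cI/\cH)$ for $q\ge1$.
\end{bew}

\begin{satz}\label{general} Let $\cG^{\bullet}$ be a bounded below complex of
sheaves on $P$ whose terms have no higher cohomology on open affinoids. Then there
are isomorphisms, natural in $\cG^{\bullet}$,
$$H^q(X,(\cG^{\bullet})^{\dagger})\cong H^q(P,j^{\dagger}\cG^{\bullet}).$$
\end{satz}

\begin{bew} Choose a bounded below injective resolution
$\cG^{\bullet}\to\cI^{\bullet}$. For small $U$ the sets $U_{\rho}$ are affinoid, so
the maps $\cG^{\bullet}(U_{\rho})\to\cI^{\bullet}(U_{\rho})$ are
quasi-isomorphisms. Passing to the limit, we see that $(\cI^{\bullet})^{\dagger}$
resolves $(\cG^{\bullet})^{\dagger}$. By \ref{jdag}, $j^{\dagger}\cI^{\bullet}$
resolves $j^{\dagger}\cG^{\bullet}$. Both resolutions have quasi-flabby terms,
since each of their sections over a compact set comes from a global section of
$\cI^{\bullet}$. By \ref{flabby} and \ref{sections},
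$$H^q(X,(\cG^{\bullet})^{\dagger})=H^q\Gamma(X,(\cI^{\bullet})^{\dagger})\cong
H^q\Gamma(P,j^{\dagger}\cI^{\bullet})=H^q(P,j^{\dagger}\cG^{\bullet}).$$
Naturality holds because maps lift to injective resolutions uniquely up to
homotopy.
\end{bew}

\abs For $X=P$ and a coherent $\cO_Q$-module $\cF$, it follows from \ref{general}
and \ref{modules} that $H^q(Q,\cF)\to H^q(P,\cF')$ is bijective. This extends to
partially proper spaces without a countable covering, as in \cite{gk}, 3.2.
Indeed, the interiors $\{|t_i|<1\}=\bigcup_NZ^{(N)}$ of the charts form an
admissible covering. They satisfy the hypotheses of this section and are stable
under finite intersections, so one can compare the \v{C}ech spectral sequences.

\section{Comparison with rigid cohomology}

Now let $k$ be the fraction field of a complete discrete valuation ring $R$ of
mixed characteristic. We use L\"utkebohmert's theorem (\cite{lu}, Theorem 3.1):
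the generic fibre of a proper admissible formal $R$-scheme is proper in the sense
of Kiehl, that is, compact and partially proper.

\begin{satz}[\cite{gk}, 5.1]\label{main} Let $\cX$ be a proper admissible formal
$R$-scheme, $Y$ a locally closed subscheme of its special fibre $\cX_s$, and
$j:Y\to\bar Y$ the inclusion into the closure. The tube $P=\tube{\bar Y}$ is
partially proper, so $P=Q'$ for a unique partially proper dagger space $Q$. Let
$X$ be the open subspace of $Q$ on the set $\tube{Y}$. For all $q$ there are
canonical isomorphisms\\
(a) $H^q(X,\cF|_X)\cong H^q(P,j^{\dagger}\cF')$, for every coherent
$\cO_Q$-module $\cF$;\\
(b) $H^q_{dR}(X)\cong H^q(P,j^{\dagger}\Omega^{\bullet}_P)$, if $X$ is smooth;\\
(c) $H^q_{dR}(X)\cong H^q_{rig}(Y/k)$, if $\cX$ is smooth along $Y$.
\end{satz}

\begin{bew} We check the hypotheses of section 3. Tubes of open subsets of $\cX_s$
are compact. So $P=\cX_k-B$ with $B=\tube{\cX_s-\bar Y}$ compact, and $X$ is the
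intersection of $P$ with a compact subset of $\cX_k$. In particular $X$ meets
compact sets in compact sets.

Apply \ref{cofinal} in $\cX_k$. If $U\subset P$ is a small domain of $\cX_k$, then
some $U_{\rho}$ lies in $P$. Write $\rho^N=|c|$ with $c\in k$. The functions $t_i$
and $f_i^N/cf_0^N$ make $U_{\rho}$ a chart of $P$ in which $U$ is small. Hence $P$
is partially proper, and \ref{spaces} provides $Q$. Further, as
$B\Subset B_{\rho}$, some compact subset of $P$ contains $\cX_k-B_{\rho}$; and
every compact subset of $P$ misses some $B_{\rho}$. Letting $\rho$ run through a
sequence, we obtain the sets $P_n$.

(a) By \ref{modules} we have $\cF\cong(\cF')^{\dagger}$, and by (C) we may apply
\ref{general} to $\cF'$.

(b) The $\Omega^p_Q$ are coherent with $(\Omega^p_Q)'=\Omega^p_P$, since the
modules of differentials of $A=W_n/I$ and of $A'$ both have generators $dt_i$ and
relations $dI$. The map $\Omega_Q^{\bullet}\to\Omega_P^{\bullet}$ commutes with
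$d$. So the isomorphisms of \ref{modules} give an isomorphism of complexes
$\Omega_Q^{\bullet}\cong(\Omega_P^{\bullet})^{\dagger}$, and we apply
\ref{general} to $\Omega_P^{\bullet}$.

(c) Here $X$ is smooth, and the right hand side of (b) is the definition of
$H^q_{rig}(Y/k)$.
\end{bew}

\abs The differentials in \ref{general} need only be additive. It therefore applies
equally to the de Rham complex of any coherent $\cO_P$-module with an integrable
connection, which gives (b) with such coefficients.

\end{document}
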